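\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Ramsey-type bounds for unions of three or more\\ comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
A union of $r$ comparability graphs on $n$ vertices has a clique or an independent set of size $n^{1/(r+1)}$. Kor\'andi and Tomon showed that the exponent is optimal for $r=2$, but no construction with three comparability graphs was known to do better than theirs with two. We construct a union of three comparability graphs with no homogeneous set of size $n^{4/13+o(1)}$. The construction, based on a random simplicial complex, works for every $r$ and improves the best known exponent for all $3\le r\le 128$.

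Each of our comparability graphs is a disjoint union of complete multipartite graphs. Within this class we prove matching lower bounds: the optimal exponent is exactly $4/13$ for $r=3$, and it is $\Theta(1/\sqrt r)$ in general.
\end{abstract}

\section{Introduction}

Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik \cite{LMPT94} proved that any $n$ convex sets in the plane include $n^{1/5}$ that are pairwise disjoint or pairwise intersecting. Geometry enters their proof only once, to show that the disjoint pairs are the comparable pairs of four partial orders. The rest is a statement about unions of \emph{comparability graphs}, which Dumitrescu and T\'oth \cite{DT02} went on to study for its own sake. As usual, $\omega(G)$ and $\alpha(G)$ are the clique and independence numbers of $G$, and a set is \emph{homogeneous} if it is a clique or an independent set.

\begin{prop}[\cite{DT02}]\label{basic}
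If $G$ is a union of $r$ comparability graphs on $n$ vertices, then $n\le \alpha(G)\,\omega(G)^r$.
\end{prop}

\begin{proof}
Label each vertex with its heights in the $r$ orders. There are at most $\omega(G)^r$ labels, and vertices with equal labels are non-adjacent.
\end{proof}

Let $f_r(n)$ be the size of the largest homogeneous set that can be guaranteed in a union of $r$ comparability graphs on $n$ vertices. Dumitrescu and T\'oth showed that
\[ n^{1/(r+1)}\le f_r(n)\le n^{(1+\log_2 r)/r}. \]
Kor\'andi and Tomon \cite{KT20} closed the gap in the exponent for $r=2$ by proving $f_2(n)=n^{1/3+o(1)}$. They pointed out that their construction does not appear to extend to larger $r$, and suggested that $f_3(n)\ge n^{1/4+\eps}$ for some $\eps>0$. To our knowledge, the best upper bound for every $3\le r\le 14$ has remained $f_r(n)\le f_2(n)$. In particular, it was not known whether a third partial order changes the exponent at all. Cames van Batenburg, Chudnovsky, Cook, Davies, Kim and Oum \cite{CCCDKO26} recently found graphs that attain equality in Proposition~\ref{basic} for all $r$ and $\omega$. These graphs have $\alpha$ far larger than $\omega$, so they give no information about $f_r(n)$.

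Our first result extends the theorem of Kor\'andi and Tomon to all $r$. For fixed $r\ge2$, put
\[
H_j=\sum_{i=1}^{j}\frac1{r-i}\quad(0\le j\le r-1),\qquad
e_r=1+\min_{1\le q\le r}\frac rq\,\big(1+H_0+\dots+H_{q-1}\big).
\]
Call a graph \emph{shallow} if it is a disjoint union of complete multipartite graphs. That is, its vertex set is divided into \emph{pieces}, every piece is divided into \emph{parts}, and two vertices are adjacent precisely when they lie in different parts of the same piece. Ordering the parts of each piece linearly shows that shallow graphs are comparability graphs.

\begin{theorem}\label{thm:upper}
For every $r\ge2$ and $n\ge 2$, there is a union of $r$ shallow graphs on $n$ vertices whose homogeneous sets have size $O_r(n^{1/e_r}(\log n)^r)$. In particular,
\[ f_3(n)\le n^{4/13+o(1)},\qquad f_4(n)\le n^{3/11+o(1)},\qquad f_5(n)\le n^{18/73+o(1)}. \]
\end{theorem}

We have $e_2=3$. Also, $H_j\ge j/r$ gives $e_r\ge 1+\min_q\big(\frac rq+\frac{q-1}2\big)\ge\sqrt{2r}+\frac12$. Since $\sqrt{2r}\ge r/(1+\log_2r)$ for $r\le128$, Theorem~\ref{thm:upper} improves both earlier upper bounds by a power of $n$ whenever $3\le r\le128$. For very large $r$, the bound of Dumitrescu and T\'oth is still the better one.

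The exponent $4/13$ is not an artifact of our analysis. Define $g_r(n)$ like $f_r(n)$, but for unions of $r$ shallow graphs, so that $f_r(n)\le g_r(n)$. For $r\le2$ the two functions have the same exponent. From $r=3$ on, shallow graphs cannot come close to the bound $n^{1/(r+1)}$.

\begin{theorem}\label{thm:three}
We have $g_3(n)=n^{4/13+o(1)}$. Consequently, $g_r(n)\ge n^{1/(r+1/4)-o(1)}$ for every $r\ge3$.
\end{theorem}

For large $r$ the gain is much bigger, and Theorem~\ref{thm:upper} gives the right exponent for shallow graphs up to a factor of $\sqrt2+o(1)$.

\begin{theorem}\label{thm:sqrt}
For every $r\ge 2$, we have $g_r(n)=\Omega_r\big(n^{1/(2\sqrt r+2)}\big)$.
\end{theorem}

Thus the improvement anticipated by Kor\'andi and Tomon does occur for shallow graphs, and we find its exact size when $r=3$. We do not settle their question for arbitrary comparability graphs, where the best lower bound is still $n^{1/(r+1)}$.

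Section~\ref{sect:upper} contains the construction, and Section~\ref{sect:lower} the proofs of Theorems~\ref{thm:three} and~\ref{thm:sqrt}. Some extensions and open problems are collected in Section~\ref{sect:open}.

\section{Small homogeneous sets}\label{sect:upper}

We prove the following off-diagonal form of Theorem~\ref{thm:upper}. Throughout this section, implicit constants may depend on $r$ and $x$.

\begin{theorem}\label{thm:general}
Fix $r\ge2$ and $x>0$, and let $w=\sum_{j=0}^{r-1}\max\{x-H_j,0\}$. For every sufficiently large $k$, there is a union $G$ of $r$ shallow graphs with
\[ |V(G)|\ge \tfrac12k^{1+rx},\qquad \alpha(G)=O\big(k(\log k)^r\big),\qquad \omega(G)=O\big(k^w(\log k)^r\big). \]
\end{theorem}

The sequence $H_j$ is increasing, so $w=\max_{q}\sum_{j<q}(x-H_j)$. Hence the choice $x=(e_r-1)/r$ gives $w=1$. Theorem~\ref{thm:upper} follows by taking $k=\lceil(2n)^{1/e_r}\rceil$ and passing to an induced subgraph on $n$ vertices.

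\medskip
Here is the construction. Let $h=\lceil k^x\rceil$ and $\Omega=[k]\times[h]$. For a tuple $v\in\Omega^r$ and a set $S\subs[r]$, write $v_S$ for the projection of $v$ to $\Omega^S$. Put
\[ c(S)=\frac{1}{(s-1)\binom{r-1}{s-1}}\quad\text{if }|S|=s\ge2,\qquad c(S)=0\quad\text{if }|S|\le1, \]
and let $c(\calF)=\sum_{S\in\calF}c(S)$ for a family $\calF$. For each $S$ with $|S|\ge2$, form a random set $R_S\subs\Omega^S$ by including every element with probability $k^{-c(S)}$, with all choices independent. Our vertex set is
\[ V=\{v\in\Omega^r: v_S\in R_S\text{ whenever }|S|\ge2\}. \]
In other words, $V$ consists of the top faces of an $r$-partite version of the multi-parameter random complex \cite{CF16}. For $i\in[r]$, two vertices $u,v\in V$ are adjacent in $G_i$ if $u_i=(p,y)$ and $v_i=(p,y')$ for some $p\in[k]$ and $y\ne y'$. Each $G_i$ is shallow, and we let $G=G_1\cup\dots\cup G_r$.

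For $r=2$, this is a variant of the \emph{complement} of the graph in \cite{KT20}: their rows and columns become our pieces, and their chains become our parts. For $r=3$ and $x=3/4$, the vertices are a random $k^{-1/2}$ fraction of the triangles in a random tripartite graph of density $k^{-1/2}$.

\medskip
The numbers $c(S)$ are chosen for the sake of the next lemma. A family is \emph{down-closed} if it contains all subsets of its members.

\begin{lemma}\label{lem:partition}
Let $\calF$ be a down-closed family of subsets of $[r]$ that contains all singletons. Then the nonempty sets $S\in\calF$ can be given rational weights $\lambda_S\ge0$ such that
\[ \sum_{S\ni i}\lambda_S=1\quad\text{for every }i\in[r],\qquad\text{and}\qquad\sum_S\lambda_S=r-c(\calF). \]
\end{lemma}

\begin{proof}
Let $S_r=[r]$, and obtain $S_{s-1}$ from $S_s$ by deleting a uniformly random element. Let $L\ge1$ be the largest $s$ with $S_s\in\calF$, and define
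\[ \lambda_S=\frac r{|S|}\,\Pr[S_L=S]. \]
Fix $i$ and put $M_s=\mathbf 1[i\in S_s]/s$. Then $M_r,M_{r-1},\dots,M_1$ is a martingale, and $L$ is a stopping time for it. So $\sum_{S\ni i}\lambda_S=r\,\E M_L=rM_r=1$.

As $\calF$ is down-closed, we have $S_s\in\calF$ exactly when $s\le L$. Therefore
\[ 1-\frac1L=\sum_{s=2}^r\frac{\mathbf 1[S_s\in\calF]}{s(s-1)}. \]
The set $S_s$ is uniformly distributed among the sets of size $s$, and $\sum_S\lambda_S=r\,\E(1/L)$. Taking expectations and multiplying by $r$ gives
\[ r-\sum_S\lambda_S=\sum_{s=2}^r\ \sum_{S\in\calF,\ |S|=s}\frac{r}{s(s-1)\binom rs}=c(\calF).\qedhere \]
\end{proof}

\begin{claim}\label{cl:sums}
Let $T\subs[r]$ have size $j$.
\begin{enumerate}
\item[(i)] If $j\ge1$, then $\sum_{S\subs T}c(S)\le j-1$, with equality for $T=[r]$.
\item[(ii)] If $i\notin T$, then $\sum_{S\subs T}c(S\cup\{i\})=H_j$.
\end{enumerate}
\end{claim}

\begin{proof}
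(i) Apply Lemma~\ref{lem:partition} to the family consisting of the subsets of $T$ and the singletons. Each singleton outside $T$ has weight $1$, and the subsets of $T$ have total weight at least $1$. So $\sum_S\lambda_S\ge r-j+1$. If $T=[r]$, then $L=r$ in the proof above, and $\sum_S\lambda_S=1$.

(ii) The sum is $\phi(j)=\sum_{u=1}^j\binom ju\big/\big(u\binom{r-1}u\big)$, and $\phi(0)=0$. For $j\ge1$,
\[
\phi(j)-\phi(j-1)=\frac1j\sum_{u=1}^j\frac{\binom ju}{\binom{r-1}u}
=\frac1j\sum_{u=1}^j\frac{\binom{r-1-u}{j-u}}{\binom{r-1}j}
=\frac1j\cdot\frac{\binom{r-1}{j-1}}{\binom{r-1}j}=\frac1{r-j}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:general} is the combination of the next three propositions. Here \emph{whp} means with probability tending to $1$ as $k\to\infty$.

\begin{prop}
Whp $|V|\ge\frac12k^{1+rx}$.
\end{prop}

\begin{proof}
By Claim~\ref{cl:sums}(i), a given tuple belongs to $V$ with probability $k^{1-r}$. So $\mu=\E|V|=kh^r\ge k^{1+rx}$. Two tuples that differ in every entry belong to $V$ independently. For a nonempty $T\subs[r]$, at most $(kh)^{2r-|T|}$ pairs of tuples agree exactly on $T$. By Claim~\ref{cl:sums}(i), both members of such a pair are in $V$ with probability at most $k^{2(1-r)+|T|-1}$. These pairs contribute at most $\mu^2/k$ to $\E|V|^2$. The variance of $|V|$ is thus at most $2^r\mu^2/k$, and Chebyshev's inequality applies.
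\end{proof}

To bound the independence number, we use the method of high moments in the form developed by Janson, Oleszkiewicz and Ruci\'nski \cite{JOR04} for subgraph counts. We also need Shearer's inequality \cite{CGFS86} in its weighted form (see \cite{FK98}). It says that if $B$ is a finite set of $r$-tuples with projections $B_S$, and the rational weights $\lambda_S\ge0$ satisfy $\sum_{S\ni i}\lambda_S=1$ for all $i$, then $|B|\le\prod_S|B_S|^{\lambda_S}$.

\begin{prop}
Whp $\alpha(G)=O(k(\log k)^r)$.
\end{prop}

\begin{proof}
A \emph{box} is a set $A=A_1\times\dots\times A_r$, where each $A_i\subs\Omega$ is the graph of a function from $[k]$ to $[h]$. There are $h^{rk}$ boxes. An independent set meets at most one part of each piece of each $G_i$, so it is contained in a box. It therefore suffices to bound $N=|V\cap A|$ for all boxes $A$.

Fix a box $A$, and set
\[ t=\lceil k(1+r\ln h)\rceil,\qquad M=2^{2^r}k\,(t/k)^r=O(k(\log k)^r). \]
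We claim that for any $0\le j<t$ and any $v^1,\dots,v^j\in A$,
\begin{equation}\label{eq:cond}
\sum_{v\in A}\Pr\big[v\in V\,\big|\,v^1,\dots,v^j\in V\big]\le M.
\end{equation}
For $v\in A$, let $\calF(v)$ be the family of sets $S$ such that $|S|\le1$ or $v_S\in\{v^1_S,\dots,v^j_S\}$. This family is down-closed and contains the singletons. Fix a family $\calF$ of this kind, and let $B=\{v\in A:\calF(v)=\calF\}$.

For $v\in B$, the conditioning guarantees $v_S\in R_S$ when $S\in\calF$ and $|S|\ge2$, and it has no effect on this event when $S\notin\calF$. So the conditional probability of $v\in V$ is $k^{1-r+c(\calF)}$. On the other hand, $|B_S|\le t$ for every nonempty $S\in\calF$: singletons have $|B_S|\le k$, and larger sets have $|B_S|\le j$. Shearer's inequality with the weights from Lemma~\ref{lem:partition} gives $|B|\le t^{r-c(\calF)}$. Hence $B$ contributes at most
\[ t^{r-c(\calF)}\,k^{1-r+c(\calF)}=k\,(t/k)^{r-c(\calF)}\le k\,(t/k)^r \]
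to the sum in \eqref{eq:cond}. As there are at most $2^{2^r}$ families, \eqref{eq:cond} follows.

Now $\E N^t=\sum_{v^1,\dots,v^t\in A}\Pr[v^1,\dots,v^t\in V]$, and $t$ applications of \eqref{eq:cond} give $\E N^t\le M^t$. By Markov's inequality,
\[ \Pr[N\ge eM]\le e^{-t}\le e^{-k}h^{-rk}. \]
A union bound over the boxes finishes the proof.
\end{proof}

\begin{prop}
Whp $\omega(G)=O(k^w(\log k)^r)$.
\end{prop}

\begin{proof}
Let $b_j=C\max\{k^{x-H_j},1\}\log k$, where $C$ is a large constant. Fix a set $T\subs[r]$ of size $j<r$, an index $i\notin T$, a tuple $u\in\Omega^T$ and $p\in[k]$. Say that $y\in[h]$ is \emph{available} if the tuple obtained from $u$ by adding $(p,y)$ as its $i$th entry projects into $R_{S\cup\{i\}}$ for every nonempty $S\subs T$. By Claim~\ref{cl:sums}(ii), this has probability $k^{-H_j}$, independently for different $y$. So the number of available values is binomial with mean at most $2k^{x-H_j}\le b_j/6$. By Chernoff's bound, it exceeds $b_j$ with probability at most $2^{-b_j}$. There are only $k^{O(1)}$ choices of $(T,i,u,p)$, so whp each of them has at most $b_j$ available values. Assume that this is the case.

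Let $\omega_j$ be the largest size of a clique whose vertices all have the same projection to some set of $j$ indices. Then $\omega_0=\omega(G)$ and $\omega_r\le1$. Take such a clique $K$ with common projection $u\in\Omega^T$, where $|T|=j<r$, and fix $v\in K$. No $G_i$ with $i\in T$ has an edge inside $K$. Hence $K$ is covered by the pieces of the graphs $G_i$, $i\notin T$, that contain $v$. Within the piece of $G_i$, the $i$th entries of the vertices of $K$ take at most $b_j$ values. Vertices of $K$ with the same $i$th entry agree on $T\cup\{i\}$. This shows that $\omega_j\le rb_j\omega_{j+1}$, and so
\[ \omega(G)\le r^r\,b_0b_1\cdots b_{r-1}=O(k^w(\log k)^r).\qedhere \]
\end{proof}

\section{Large homogeneous sets}\label{sect:lower}

There are two ways to remove all edges of a shallow graph. One can keep a single part from every piece, which is cheap if the pieces have few parts. Or one can keep a single part of a single piece, which lowers the clique number if that piece has many parts. Both proofs in this section balance these two options.

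We begin with Theorem~\ref{thm:sqrt}, which is the case $q=\lceil\sqrt r\,\rceil$ of the following statement.

\begin{theorem}
For all positive integers $r$ and $q$ there is a constant $C$ such that every union $G$ of $r$ shallow graphs on $n$ vertices satisfies $n\le C\,\alpha(G)^q\,\omega(G)^{1+r/q}$.
\end{theorem}

\begin{proof}
Let $G=G_1\cup\dots\cup G_r$, $\alpha=\alpha(G)$, $\omega=\omega(G)$ and $h=4r\omega^{1/q}$. For a nonempty set $U$ of vertices, write $\omega(U)=\omega(G[U])$ and $\rho(U)=|U|/\omega(U)$. Starting from $U=V(G)$, we shrink $U$ as long as $|U|>4\alpha$.

Call a component of some $G_i[U]$ \emph{large} if it has more than $\max\{1,|U|/(4r\alpha)\}$ vertices. A vertex outside all large components has degree at most $|U|/(4\alpha)$ in $G[U]$. If there were $|U|/2$ such vertices, a greedy choice would give an independent set of size at least
\[ \frac{|U|/2}{1+|U|/(4\alpha)}>\alpha. \]
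So for some $i$, the large components of $G_i[U]$ cover at least $|U|/(2r)$ vertices. Each of them is a complete multipartite graph. A part $X$ of a large component $P$ is \emph{big} if $|X|\ge|P|/h$, and \emph{small} otherwise. One of the following two cases occurs.

\smallskip
\emph{Case 1: the big parts cover at least $|U|/(4r)$ vertices.} A component has at most $h$ big parts. Let $U'$ consist of a largest part from each large component. Then $|U'|\ge|U|/(4rh)$, so $\rho(U')\ge\rho(U)/(4rh)$.

\smallskip
\emph{Case 2: the small parts cover at least $|U|/(4r)$ vertices.} Then in some large component $P$, the small parts have total size at least $|P|/(4r)$. Any two of them are completely joined, so their clique numbers add up to at most $\omega(U)$. Hence one of them, which we take as $U'$, satisfies
\[ \rho(U')\ge\frac{|P|}{4r\,\omega(U)}\ge\frac{\rho(U)}{16r^2\alpha}. \]
Since $|U'|<|P|/h$, the first inequality also gives $\omega(U')<4r\,\omega(U)/h=\omega(U)\,\omega^{-1/q}$.

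\smallskip
In either case we replace $U$ with $U'$. The graph $G_i$ has an edge in $U$ and none in $U'$, so the process stops within $r$ steps. Case 2 occurs at most $q-1$ times, because the clique number cannot drop below $1$. At the end, $\rho(U)\le|U|\le4\alpha$. Therefore
\[ \frac n\omega\le(4rh)^r\,(16r^2\alpha)^{q-1}\cdot4\alpha, \]
which is the desired inequality.
\end{proof}

\medskip
We turn to Theorem~\ref{thm:three}. Let $G=G_1\cup G_2\cup G_3$ be a union of three shallow graphs on $n$ vertices, where $n$ is large, and let $k=\max\{\alpha(G),\omega(G)\}$. Write $a\lesssim b$ if $a\le(\log n)^{O(1)}b$, and $a\approx b$ if $a\lesssim b\lesssim a$. Our aim is to show that $n\lesssim k^{13/4}$.

Let $\calP_i$ and $\calX_i$ be the partitions of the vertex set into the pieces and the parts of $G_i$. We denote common refinements by juxtaposition. Choosing $\calP_i$, $\calX_i$ or the trivial partition for each $i$, and taking the common refinement, produces $27$ partitions, which we call \emph{basic}. The first step is a standard regularization, in the spirit of \cite{ANSTV07}.

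\begin{claim}\label{cl:regular}
There is a set $U$ of $|U|\approx n$ vertices such that for every basic partition, any two classes that meet $U$ do so in sets whose sizes are within a factor of $(\log n)^{O(1)}$.
\end{claim}

\begin{proof}
By the pigeonhole principle, there are a set $U_0$ of at least $n/(1+\log_2n)^{27}$ vertices and numbers $m_{\calA}$ with the following property: for every basic partition $\calA$, each class of $\calA$ meeting $U_0$ has size between $m_{\calA}$ and $2m_{\calA}$. At most $n/m_{\calA}$ classes of $\calA$ meet $U_0$. As long as some class of some $\calA$ contains at least one but fewer than $m_{\calA}|U_0|/(54n)$ of the remaining vertices of $U_0$, delete these vertices. This happens at most once per class, so at most half of $U_0$ is deleted. The remaining set is a suitable $U$.
\end{proof}

From now on we work in $G[U]$, restrict all partitions to $U$, and write $n$ for $|U|$. Let $N(\calA)$ be the number of nonempty classes of $\calA$. Every class of a basic partition $\calA$ has size $\approx n/N(\calA)$. If a basic partition $\calB$ refines $\calA$, it follows that every class of $\calA$ contains $\approx N(\calB)/N(\calA)$ classes of $\calB$. For $i\neq j$, put
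\[ w_i=\frac{N(\calX_i)}{N(\calP_i)},\qquad u_{ij}=\frac{N(\calX_i\calX_j)}{N(\calX_i\calP_j)}. \]
So each piece of $G_i$ has $\approx w_i$ parts, and a nonempty intersection of a part of $G_i$ with a piece of $G_j$ meets $\approx u_{ij}$ parts of $G_j$.

Take a piece of $G_i$. Inside each of its parts, choose a clique of $G_j$ of size $\approx u_{ij}$. Together they form a clique of $G$, so
\begin{equation}\label{eq:clique}
w_i\le w_iu_{ij}\lesssim k.
\end{equation}
Any set of vertices has a subset of relative size $\gtrsim1/w_i$ that is independent in $G_i$: keep its largest intersection with a part in every piece. Doing this for $i=1,2,3$ gives
\begin{equation}\label{eq:indep}
n\lesssim kw_1w_2w_3.
\end{equation}

The main step is to show that we may assume that there are few pieces.

\begin{lemma}\label{lem:pieces}
Either $n\lesssim k^3$, or $N(\calP_i)\lesssim k$ for every $i$.
\end{lemma}

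\begin{proof}
By symmetry, it is enough to consider $i=3$. In each piece of $G_1$ and each piece of $G_2$, select one part uniformly at random, independently. Let $W$ be the set of vertices whose parts in $G_1$ and $G_2$ are both selected. Then $W$ is independent in $G_1\cup G_2$, and $\mu=\E|W|\approx n/(w_1w_2)$.

For $S\subs\{1,2\}$, let $\calX_S$ be the common refinement of the $\calX_i$ with $i\in S$, and let $w_S=\prod_{i\in S}w_i$. Choose $S^*$ to minimize $N(\calX_S\calP_3)/w_S$, and set
\[ F=\frac{N(\calX_{S^*}\calP_3)}{w_{S^*}},\qquad u=\frac{N(\calX_{S^*}\calX_3)}{N(\calX_{S^*}\calP_3)}. \]
Let $Q$ run over the pieces of $G_3$ that meet $W$. Write $W_Q=W\cap Q$, and let $m_Q$ be the number of parts of $G_3$ that meet $W_Q$. Keeping the largest part of each $W_Q$ gives an independent set of $G$. Hence
\begin{equation}\label{eq:parts}
\sum_Q\frac{|W_Q|}{m_Q}\le k,
\end{equation}
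and in particular there are at most $k$ such pieces $Q$.

Consider two vertices in the same piece of $G_3$, and let $S$ be the set of $i\in\{1,2\}$ for which they lie in the same part of $G_i$. For $i\notin S$, their two parts are both selected with probability $0$ or $\approx w_i^{-2}$. So both vertices are in $W$ with probability $\lesssim w_S/(w_1w_2)^2$. The number of such pairs with a given $S$ is $\lesssim n^2/N(\calX_S\calP_3)$. Summing over $S$,
\begin{equation}\label{eq:second}
\E\sum_Q|W_Q|^2\lesssim\frac{\mu^2}F.
\end{equation}
Next, $\sum_Qm_Q$ is at most the number of classes of $\calX_{S^*}\calX_3$ that meet $W$. Each class does so with probability $\lesssim1/w_{S^*}$, and therefore
\begin{equation}\label{eq:first}
\E\sum_Qm_Q\lesssim Fu.
\end{equation}

Suppose that $S^*=\emptyset$. By the Cauchy--Schwarz inequality, $|W|^2\le k\sum_Q|W_Q|^2$. So \eqref{eq:second} gives $\mu^2\lesssim k\mu^2/F$, that is, $N(\calP_3)=F\lesssim k$.

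Otherwise we may assume that $1\in S^*$. Every class of $\calX_{S^*}\calP_3$ then lies in a class of $\calX_1\calP_3$, so $u\lesssim u_{13}\lesssim k/w_1$ by \eqref{eq:clique}. H\"older's inequality and \eqref{eq:parts} yield
\[ |W|=\sum_Q\Big(\frac{|W_Q|}{m_Q}\cdot m_Q\cdot|W_Q|^2\Big)^{1/3}\le k^{1/3}\Big(\sum_Qm_Q\Big)^{1/3}\Big(\sum_Q|W_Q|^2\Big)^{1/3}. \]
Take expectations, apply H\"older's inequality again, and insert \eqref{eq:second} and \eqref{eq:first}. We get $\mu^3\lesssim k\cdot Fu\cdot\mu^2/F$, so $\mu\lesssim ku\lesssim k^2/w_1$. Thus $n\approx\mu w_1w_2\lesssim k^2w_2\lesssim k^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The upper bound on $g_3(n)$ is Theorem~\ref{thm:upper}. For the lower bound, Lemma~\ref{lem:pieces} allows us to assume that $N(\calP_i)\lesssim k$ for every $i$. We may also assume that $w_1$ is the largest of the $w_i$, so $n\lesssim kw_1^3$ by \eqref{eq:indep}.

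Let $X$ be a part of $G_1$. It is independent in $G_1$, and $|X|\approx n/N(\calX_1)\gtrsim n/(kw_1)$. By \eqref{eq:clique}, each piece of $G_2$ or $G_3$ has $\lesssim k/w_1$ parts that meet $X$. Keeping the most popular part in every piece, first for $G_2$ and then for $G_3$, leaves an independent set of $G$. Hence
\[ k\gtrsim\frac n{kw_1}\Big(\frac{w_1}k\Big)^2,\qquad\text{that is,}\qquad nw_1\lesssim k^4. \]
Combining the two estimates, $n^4\lesssim k(nw_1)^3\lesssim k^{13}$, as required.

Finally, let $G$ be a union of $r\ge3$ shallow graphs with no homogeneous set larger than $k$. As in Proposition~\ref{basic}, some $n/k^{r-3}$ vertices span no edge of $G_4,\dots,G_r$. The case $r=3$ then gives $n\lesssim k^{r+1/4}$.
\end{proof}

\section{Concluding remarks}\label{sect:open}

If $x\le1/(r-1)$, then $w=x$ in Theorem~\ref{thm:general}. So Proposition~\ref{basic} is tight up to a polylogarithmic factor as soon as $\alpha$ is allowed to be roughly $\omega^{r-1}$, even for shallow graphs.

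The lower bounds extend to some larger classes. Suppose that every component of $G_i$ is the comparability graph of an interval order, represented by intervals with endpoints in $[2n]$. Group the intervals by the largest power of $2$ that divides one of their integer points. Each group induces a shallow subgraph of $G_i$, so Theorems~\ref{thm:three} and~\ref{thm:sqrt} remain true for such graphs, up to logarithmic factors. Also, a cograph whose cotree has at most $d$ join nodes on every root-to-leaf path is a union of $d$ shallow graphs. A union of $r$ such cographs therefore has a homogeneous set of size $\Omega(n^{1/(2\sqrt{rd}+2)})$.

We know that the exponent in Theorem~\ref{thm:upper} is optimal for shallow graphs only when $r\le3$.

\begin{problem}
Is $g_r(n)=n^{1/e_r+o(1)}$ for every $r\ge4$?
\end{problem}

Comparing Theorem~\ref{thm:sqrt} with the construction of Dumitrescu and T\'oth shows that $f_r(n)$ is polynomially smaller than $g_r(n)$ when $r$ is large. We do not know the first $r$ for which this happens. For three orders, the exponent now lies between $1/4$ and $4/13$.

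\begin{problem}
Is $f_3(n)=n^{4/13+o(1)}$?
\end{problem}

\end{document}
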